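\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\qed}{\hfill Q.E.D.\medskip}

\begin{document}
\title{On the local structure of regular crystals:\\
type $G_2$ and the general Kac--Moody case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip=3pt

\section{Introduction}

Stembridge \cite{stem} showed that the crystal graphs of integrable highest
weight representations of a simply-laced Kac--Moody algebra can be recognized
from small neighborhoods of their vertices. For type $B_2$, Sternberg
\cite{stern} proved the relations conjectured by Stembridge, and Danilov,
Karzanov and Koshevoy gave a system of axioms \cite{dkk06}, developed further in
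\cite{dkk09}. Tsuchioka \cite{tsu} found a $B_2$ characterization in
Stembridge's style, which covers all symmetrizable Cartan matrices with
$a_{ij}a_{ji}\le2$ for $i\ne j$. He left two problems. One is to find axioms for
$G_2$, where calculations had revealed more than 40 local moves (see
\cite[\S2.2]{hl}). The other concerns $A_1^{(1)}$ and $A_2^{(2)}$, for which he
expected that no finite list of confluence relations exists.

In this paper we settle the question of locality for every symmetrizable Cartan
matrix. We give four axioms which characterize the highest weight crystals in
all types. They refer to a list of relations for each pair of colors; for $G_2$
it consists of 44 relations of degree at most 16, and we write it out. Our main
result is that {\em a local characterization exists if and only if
$a_{ij}a_{ji}\le3$ for all $i\ne j$, and then the least sufficient radius is
$2,4,7$ or $16$, according as the largest of these products is $0,1,2$ or $3$.}
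If some product is at least 4, local conditions of any fixed radius fail, even
when they may use the exact lengths of strings and all vertices are known to be
reachable from a single source. In particular, Tsuchioka's expectation is
correct. (The relations of unbounded degree found by Hersh and Lenart \cite{hl}
are of another nature: they concern arbitrary intervals and occur already in
type $A$.)

Section 2 contains the axioms and the two theorems. In Section 3 we prove the
positive statements. Section 4 recalls a coordinate model for crystals. In
Section 5 we describe a regluing operation and show that the radius cannot be
lowered. Section 6 treats pairs of colors of infinite type.

\section{Axiomatization of regular crystals}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, where
$2\le|I|<\infty$ and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. For a weight
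$\lambda$ put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. A {\em regular
crystal} is a graph isomorphic to the crystal graph $B(\lambda)$ of an
irreducible integrable highest weight module. We consider directed graphs with
edges colored by $I$, and always assume the first axiom.

\begin{itemize}
\item[(A0)] For each $i$, every component of the subgraph of color $i$ is a
finite simple directed path, called an $i$-{\em string}.
\end{itemize}

For an $i$-edge from $v$ to $v'$ we write $v'=F_iv$ and $v=E_iv'$, and call $v'$
its {\em head}. The numbers of edges before and after $v$ in its $i$-string are
$\eps_i(v)$ and $\ph_i(v)$. A {\em source} is a vertex with no entering edges. A
{\em path} is always directed, whereas a {\em walk} may traverse edges in either
direction. The {\em ancestors} of $v$ are the initial vertices of the paths to
$v$; {\em descendants} are defined dually.

\begin{itemize}
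\item[(A1)] Along an $i$-edge, $\ph_j-\eps_j$ decreases by $a_{ji}$, for every
$j$.
\end{itemize}

To state the other axioms we need the crystal $B(\infty)$, with source
$b_\infty$, and the following facts \cite[\S8]{kas95}.

\begin{itemize}
\item[(F1)] There is a weight-preserving involution $*$ of $B(\infty)$ such that
$B(\lambda)$ is identified with $\{v:\eps_i(v^*)\le\lambda_i\text{ for all }i\}$.
The operators $E_i$ and the functions $\eps_i$ of the two crystals agree. In
$B(\lambda)$ one has $\ph_i(v)=\eps_i(v)+\lambda_i+\wt(v)_i$, where $\wt$ is the
weight in $B(\infty)$, and $F_iv$ is the same as in $B(\infty)$ if $\ph_i(v)>0$.
\end{itemize}

For a pair $J=\{i,j\}$, let $B_J(\cdot)$ denote the crystals of the
corresponding $2\times2$ submatrix.

\medskip
{\bf Definition}. Let $z\in B_J(\infty)$ satisfy $\eps_i(z)=\eps_j(z)=1$. Go
from $z$ to the source by applying maximal powers of $E_i,E_j,E_i,\dots$ in
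turn. This gives $z=w_ib_\infty$ for a word
$w_i=F_i^{n_1}F_j^{n_2}F_i^{n_3}\cdots$. Starting with $E_j$ instead gives a word
$w_j$. The pair $(w_i,w_j)$ is a {\em basic $J$-relation}, and the common length
of the two words is its {\em degree}.

\medskip
{\bf Definition}. A word is {\em admissible at} a vertex $u$ if it can be
applied to $u$ and, in the resulting path, every edge of color $k$ starts at a
vertex $v$ with $\eps_k(v)\ge\eps_k(u)$, for each $k$.

\medskip
Admissibility depends only on the increments of the functions $\eps_k$ along the
path, that is, on edge labels of the kind used in \cite{stem,dkk06}.

\begin{itemize}
\item[(A2)] If edges of different colors $i,j$ enter $z$, then there are a
vertex $u$ and a basic $\{i,j\}$-relation whose two words are admissible at $u$
and lead from $u$ to $z$.
\item[(A3)] If both words of a basic relation are admissible at $u$, then they
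lead from $u$ to the same vertex.
\end{itemize}

Put $N_{ij}=2,4,7,16$ when $a_{ij}a_{ji}=0,1,2,3$, respectively, and
$N_{ij}=\infty$ otherwise. Let $N=\max_{i\ne j}N_{ij}$. If $N_{ij}$ is finite,
it is the sum of the heights of the positive roots for $J$. So it is the
distance from the source to the sink of $B_J(\rho)$, where $\rho_i=\rho_j=1$. By
(F1), the involution $*$ maps the vertices of $B_J(\infty)$ with
$\eps_i,\eps_j\le1$ onto $B_J(\rho)$. Therefore
\begin{equation}\label{depth}
\eps_i(z),\eps_j(z)\le1\quad\Longrightarrow\quad
z\text{ is at distance at most }N_{ij}\text{ from the source of }B_J(\infty).
\end{equation}
Thus basic relations have degree at most $N_{ij}$. Their number is
$|B_J(\rho)|-|B_J(\omega_i)|-|B_J(\omega_j)|+1$, where $\omega_i,\omega_j$ are
the fundamental weights. This equals $1,3,8,44$ in the four finite cases.

We list the relations for $J=\{1,2\}$ and $a_{12}\le a_{21}$, writing only the
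exponents of $w_1$ and $w_2$. For instance, $112/13$ stands for
$(F_1F_2F_1^2,\ F_2F_1^3)$.

\medskip
\noindent
\begin{tabular}{ll}
$A_1\times A_1$:& 11/11.\\
$A_2$:& 12/111,\ 111/12,\ 121/121.\\
$B_2$:& 12/111,\ 112/13,\ 121/1111,\ 122/1211,\\
      & 1121/131,\ 123/1311,\ 1221/132,\ 1231/1321.
\end{tabular}

\medskip
\noindent The $G_2$ relations are in Table 1. The column $x$ gives the
coordinates of $z$ in the model of Section 4, from which each entry can be
recomputed. The proofs use only the definition of the relations.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lll|lll|lll}
$x$&$w_1$&$w_2$&$x$&$w_1$&$w_2$&$x$&$w_1$&$w_2$\\ \hline
41&113&14&2341&12322&1432&32421&12522&142311\\
021&12&111&3341&12323&1433&02521&1252&14221\\
121&121&1111&4341&12423&1434&12521&12521&142211\\
221&122&1112&5341&12523&1435&03521&1253&14321\\
321&123&1212&02211&1221&11121&13521&12531&143211\\
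421&124&1312&12211&12211&111211&23521&12532&143311\\
521&125&1412&22211&12311&121211&33521&12533&143411\\
3121&11311&1411&32211&12411&131211&43521&12534&143511\\
1131&1131&141&42211&12511&141211&113231&113231&14231\\
4231&11323&1423&01321&1231&12121&024231&123231&14331\\
0241&1132&142&11321&1241&13121&124231&124231&14341\\
1241&11321&1421&21321&1251&14121&224231&125231&14351\\
2241&11322&1422&02421&1242&13221&025341&125331&14352\\
0341&1232&143&12421&12421&132211&125341&125341&143521\\
1341&12321&1431&22421&12422&132311&&&
\end{tabular}
\caption{The basic relations for $a_{12}=-3$, $a_{21}=-1$. Trailing zeros are
omitted.}
\end{table}

\begin{theorem}\label{t1}
For any symmetrizable $A$, a connected graph is a regular crystal if and only if
it has a source and satisfies {\rm(A0)--(A3)}.
\end{theorem}

The next definition allows all conditions that are local in the sense of
\cite{tsu}.

\medskip
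{\bf Definition}. Let $R\ge1$. The {\em $R$-ball} at $v$ is the union of the
walks of length at most $R$ from $v$. Its center $v$ is marked, and each vertex
carries the numbers $\eps_i,\ph_i$ measured in the whole graph. A graph is {\em
$R$-regular} if each of its $R$-balls is isomorphic to an $R$-ball of some
regular crystal.

\begin{theorem}\label{t2}
{\rm(a)} If $R\ge N$, every connected $R$-regular graph with a source is a
regular crystal. If $A$ has finite type, the existence of a source need not be
assumed.

{\rm(b)} If $R<N<\infty$, there is a connected $R$-regular graph with a source
which is not a regular crystal. It is finite if $A$ has finite type.

{\rm(c)} If $N=\infty$, then for every $R$ there is an $R$-regular graph which
is not a regular crystal, although all its vertices are descendants of one
source.
\end{theorem}

{\bf Remark}. The example in (b) has two sources. We do not determine whether a
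smaller radius suffices when $N<\infty$ and, as in \cite{stem,tsu}, all vertices
are assumed to descend from one source.

\section{Regular crystals and the axioms}

We use two more standard facts \cite[\S4]{kas95}.

\begin{itemize}
\item[(F2)] Each $J$-colored component of a regular crystal is a regular crystal
for $J$. Each component of a tensor product of regular crystals is regular. If
$b_a$ is the source of $B(a)$, then
$\eps_k(b_a\otimes v)=\max(0,\eps_k(v)-a_k)$. When this is positive,
$E_k(b_a\otimes v)=b_a\otimes E_kv$. The operator $F_k$ acts on the second
factor of $b_a\otimes v$ if and only if $\eps_k(v)\ge a_k$.
\end{itemize}

\begin{lemma}\label{nec}
Regular crystals satisfy {\rm(A0)--(A3)}.
\end{lemma}

{\em Proof}. Axioms (A0) and (A1) are part of the definition of a crystal. For
the others we may assume $I=J=\{i,j\}$. Let $B$ be the crystal.

For (A2), put $a_k=\eps_k(z)-1$ for $k\in J$, and consider
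$z'=b_a\otimes z\in B(a)\otimes B$. Then $\eps_i(z')=\eps_j(z')=1$, and all
ancestors of $z'$ have first factor $b_a$. In particular, the source of the
component of $z'$ is $b_a\otimes u$ with $\eps_k(u)\le a_k$. This component is
regular, so by (F1) the two words of some basic relation lead from
$b_a\otimes u$ to $z'$. All their letters act on the second factor. Hence the
words lead from $u$ to $z$, and each $F_k$ is applied to a vertex $v$ with
$\eps_k(v)\ge a_k\ge\eps_k(u)$.

For (A3), put $a_k=\eps_k(u)$. Then $b_a\otimes u$ is the source of a regular
component of $B(a)\otimes B$. If $w$ is admissible at $u$, then
$w(b_a\otimes u)=b_a\otimes wu$. The two words of a basic relation agree on
$b_\infty$. By (F1) they agree on the source of any regular crystal where both
are defined. So they agree on $u$. \qed

{\em Proof of Theorem \ref{t1}}. It remains to prove sufficiency. We follow the
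level-by-level scheme of \cite{stem,tsu}. Let $G$ be connected, satisfy the
axioms and have a source $s$. Put $\lambda_i=\ph_i(s)$ and $B=B(\lambda)$. Let
$G_k$ be the set of ends of paths of length at most $k$ from $s$, and define
$B_k$ likewise. We show by induction that $G_k$ is closed under all $E_i$, and
that there is a bijection $\psi:G_k\to B_k$ commuting with them, including
whether they are defined. This is clear for $k=0$.

Assume it for $k$. Then $\psi$ preserves each $\eps_i$. By (A1), applied along a
path from $s$, it also preserves each $\ph_i$. All paths from $s$ to a given
vertex of $G_k$ have the same length, which we call its level.

Let $v$ have level $k$ and $\ph_i(v)>0$. Put $z=F_iv$ and $z'=F_i\psi(v)$. Then
$z\notin G_k$, since otherwise $\psi(z)=z'\notin B_k$. Suppose that a $j$-edge
with $j\ne i$ enters $z$. Axiom (A2) gives two admissible paths of equal length
from a vertex $u$ to $z$, with last edges of colors $i$ and $j$. Remove the last
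edges. The first shortened path ends at $v$, so it lies in $G_k$. The second
starts at $u$ and has the same length, so it also lies in $G_k$ and ends at
level $k$. Since $\psi$ preserves string lengths, both words are admissible at
$\psi(u)$. Now (A3) for $B$ gives $z'=F_j\psi(E_jz)$.

By Lemma \ref{nec}, the same argument applies with $G$ and $B$ interchanged. So
a $j$-edge enters $z$ if and only if one enters $z'$, and their initial vertices
correspond under $\psi$. Therefore $F_iv\mapsto F_i\psi(v)$ extends $\psi$ to
$G_{k+1}$ with the required properties. Finally, $\bigcup_kG_k$ is closed under
all $E_i$ and $F_i$, so it is the whole of $G$. \qed

{\em Proof of Theorem \ref{t2}}(a). Each instance of (A1)--(A3) concerns a
single $N$-ball. So an $R$-regular graph $G$ satisfies the axioms, and Theorem
\ref{t1} gives the first assertion.

Let $A$ have finite type and $J=\{i,j\}$. Take a vertex $z$ of a regular crystal
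with $\eps_i(z)+\eps_j(z)>0$, and put $a_k=\max(\eps_k(z)-1,0)$ for $k\in J$.
Apply \eqref{depth} to $b_a\otimes z$. It shows that $z$ has a $J$-ancestor $u$
within distance $N$ such that $\eps_k(u)\le a_k$. This is a property of the
$N$-ball at $z$, so it also holds in $G$. Since $\eps_i+\eps_j$ is smaller at
$u$, every $J$-component of $G$ has a source. By Theorem \ref{t1}, it is regular.

Let $E_i^{\max}$ send a vertex to the beginning of its $i$-string. In a regular
crystal of finite type, the product of these maps along any reduced word of the
longest element $w_0$ sends every vertex to the source \cite{lit98}. Applying
this to the $J$-components, we see that the maps $E_i^{\max}$ satisfy the braid
relations on $G$. So their product along a reduced word of $w_0$ does not depend
on the word. Such a word may begin with any $i$, so the values of the product
are sources. \qed

\section{A coordinate model for crystals}

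Fix two colors $1,2$ and an integer $n$. Let $i_k=1$ for odd $k$ and $i_k=2$ for
even $k$. Kashiwara's embedding theorem \cite{kas93}, in the form given in
\cite{nz}, says the following.

\begin{itemize}
\item[(F3)] The vertices $v$ of $B(\infty)$ are encoded injectively by pairs
$(b;x)$ with $b\in B(\infty)$ and $x\in\Z_+^n$. The source is $(b_\infty;0)$,
and $\wt(v)=\wt(b)-\sum_k x_k\alpha_{i_k}$. Give the {\em position} $k\le n$ the
color $i_k$ and the value
$$
\sigma_k=x_k+\sum_{l>k}a_{i_ki_l}x_l-\wt(b)_{i_k}.
$$
Each color $i\in I$ also has a last position $\infty$, of value $\eps_i(b)$.
Then $\eps_i(v)$ is the largest value of a position of color $i$. The operator
$F_i$ acts at the first such position of largest value. The operator $E_i$ acts
at the last one, provided $\eps_i(v)>0$. Acting at $k\le n$ changes $x_k$ by $+1$
or $-1$, respectively; acting at $\infty$ applies the operator to $b$.
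\end{itemize}

Thus each edge of $B(\infty)$, and hence of $B(\lambda)$, has a position.
Suppose that $I=\{1,2\}$ has finite type and $n$ is the length of $w_0$. Then
$b=b_\infty$ for all vertices, so position $\infty$ is never used
\cite{lit98,nz}. For $G_2$ with $a_{12}=-3$, the vertices are the integer points
with
$$
x_1\ge0,\qquad 6x_2\ge2x_3\ge3x_4\ge2x_5\ge6x_6\ge0 .
$$
Table 1 lists the points with
$\max(\sigma_1,\sigma_3,\sigma_5)=\max(\sigma_2,\sigma_4,\sigma_6)=1$. Its words
are obtained by applying the rule for $E_1$ and $E_2$.

\section{Regluing of edges}

Both counterexamples come from the next lemma. It is in the spirit of the link
between local rigidity and large-scale simple connectedness studied in
\cite{st}.

\begin{lemma}\label{glue}
Let $\W$ be a set of edges of a graph $G$, and let $U$ be the set of vertices
within distance $R$ of an end of an edge of $\W$. Suppose that

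{\rm(i)} each closed walk of length at most $2R$ traverses edges of $\W$ an even
number of times;

{\rm(ii)} $\theta$ is an involutive automorphism of the colored subgraph induced
by $U$, which preserves $\W$ and all $\eps_i,\ph_i$;

{\rm(iii)} no walk of length at most $2R$ joins a vertex $v\in U$ to $\theta v$.

\noindent Form $G'$ by replacing each edge $(v,v')\in\W$ by an edge
$(v,\theta v')$ of the same color. Then $G'$ satisfies {\rm(A0)}, and the
$R$-balls of $G$ and $G'$ at each vertex are isomorphic.
\end{lemma}

{\em Proof}. Every vertex keeps its numbers of entering and leaving edges of
each color. Along a new $i$-edge, the old function $\eps_i$ still increases by
one and $\ph_i$ decreases by one. So (A0) holds and the string lengths are
unchanged.

Let $g$ be a word of length at most $R$ in the letters $E_i,F_i$. When it is
defined at $v$ in $G$, let $\nu(g)$ count the passages of its walk through $\W$.
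After the first passage the walk stays in $U$. Induction on the length, using
(ii), shows that $g$ is defined at $v$ in $G'$ exactly when it is defined in
$G$, and that in $G'$ it leads to $\theta^{\nu(g)}(gv)$. Here even powers of
$\theta$ are read as the identity on all vertices.

If $gv=g'v$ in $G$, then $\nu(g)\equiv\nu(g')\pmod2$ by (i), so the endpoints in
$G'$ coincide. Conversely, if they coincide in $G'$, then
$\nu(g)\equiv\nu(g')\pmod 2$ by (iii), and so $gv=g'v$. Thus
$gv\mapsto\theta^{\nu(g)}(gv)$ is an isomorphism of the balls. \qed

\begin{lemma}\label{rho}
Let $J=\{1,2\}$ have finite type, and let $e$ be the $1$-edge leaving the source
of $B_J(\rho)$. A closed walk which traverses $e$ an odd number of times has
length at least $2N_{12}$.
\end{lemma}

{\em Proof}. Realize $B_J(\rho)$ by Lakshmibai--Seshadri paths
\cite{lit94,kas96}. The directions of such a path form a decreasing chain in the
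Bruhat order. An operator $F_i$ either keeps the last direction $\tau$ or
replaces it by $s_i\tau>\tau$; compare the key map in \cite{hl}. The two
successors of the source are the straight paths with directions $s_1$ and $s_2$.
The only common upper bound of $s_1,s_2$ in the left weak order is $w_0$. So a
common descendant of these successors has last direction $w_0$, and is the sink.

Let $S$ consist of the descendants of the head of $e$, the sink excluded. By the
above, an edge with exactly one end in $S$ is either $e$ or enters the sink. The
walk in question therefore visits both the source and the sink. \qed

{\em Proof of Theorem \ref{t2}}(b). Choose $J=\{1,2\}$ with $N_{12}=N$, and a
dominant $\lambda$ with $\lambda_1=\lambda_2=1$. Use (F3) with $n$ equal to the
length of the longest element for $J$, and put $\pi(b;x)=x$.

We claim that $\pi$ maps $B(\lambda)$ to $B_J(\rho)$, taking each edge to an
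edge or a vertex. Argue by induction from the source. An edge at position
$\infty$ does not change $x$. Consider an $i$-edge leaving $(b;x)$ at position
$k\le n$. Replacing $b$ by $b_\infty$ shifts the values of all finite positions
of color $i$ equally, so $F_i$ acts on $x\in B_J(\infty)$ at the same position.
Moreover, $b$ cancels from $\ph_i=\sigma_k+\lambda_i+\wt(b;x)_i$. So
$\ph_i(x)>0$ in $B_J(\rho)$, and the claim follows. On the $J$-component of the
source, $\pi$ is an isomorphism.

Let $G$ consist of two copies of $B(\lambda)$, interchanged by $\theta$. Let
$\W$ consist of the edges of both copies that $\pi$ maps onto $e$. Since $R<N$,
Lemma \ref{rho} gives condition (i). Conditions (ii) and (iii) are clear. So
$G'$ is $R$-regular, and each of its vertices descends from one of its two
sources. In $B_J(\rho)$, go from the source to the sink starting with $e$, and
return along a path whose edge at the source has color 2. This walk uses $e$
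once, so in $G'$ it joins the two sources. Thus $G'$ is connected and is not a
regular crystal. \qed

\section{Pairs of colors of infinite type}

Here we prove Theorem \ref{t2}(c). We find a set of edges in one crystal
$B(\lambda)$ which short closed walks cross an even number of times. Then we
reglue it using a change of coordinates that cannot be seen near these edges.

Let $a_{12}a_{21}\ge4$. Put $c_k=-a_{i_ki_{k+1}}$ and $c=\max(c_1,c_2)$. Fix an
even $m\ge2R+2$, and use (F3) with $n=m+3$. With $x_{n+1}=x_{n+2}=0$, set
$$
d_k(x)=x_k-c_kx_{k+1}+x_{k+2}\qquad(1\le k\le n).
$$
Then $d_k=\sigma_k-\sigma_{k+2}$ for $k\le n-2$. If $b=b_\infty$, then
$\sigma_k=d_k+d_{k+2}+\cdots$ for all $k\le n$.

We shall meet the recurrences $g_k=c_kg_{k+1}-g_{k+2}$ and
$p_{k+1}=c_kp_k-p_{k-1}$. Passing to $g_k/\sqrt{c_k}$ or $p_k\sqrt{c_k}$ replaces
the coefficient by the constant $\sqrt{c_1c_2}\ge2$. Hence a solution which
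starts with $0,1$, in either direction, is positive from then on.

\subsection{Two vertices of the same weight}

\begin{lemma}\label{exist}
If $x\in\Z^n$ and $d_k(x)\ge0$ for all $k$, then $(b_\infty;x)$ is a vertex of
$B(\infty)$.
\end{lemma}

{\em Proof}. Let $g^l\in\Z^n$ have $d_l=1$ and all other $d_k=0$. Its entries
$g^l_k$ are positive for $k\le l$ and zero for $k>l$. We build
$x=\sum_l d_l(x)g^l$ by adding the vectors $g^l$ in order of decreasing $l$.
Before each addition, $d_k=0$ for $k<l$ and $d_k\ge0$ otherwise. So every
position $k\le l$ has the largest value in its color.

To add $g^l$, increase $x_1$, then $x_2$, and so on, one unit at a time. Suppose
$x_k$ has so far been increased by $t<g^l_k$. Then $\sigma_k$ has grown by $t$,
and the values of later positions are unchanged. For earlier positions $k'$ of
the same color, $\sigma_{k'}-\sigma_k=t-g^l_k<0$. Thus the next unit step is the
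action of $F_{i_k}$. \qed

Put $M=(3R+3)c$ and
$$
\zeta=g^{m+3}+M(g^{m-1}+g^m),\qquad \delta=(0,\dots,0,1,0,-1)\in\Z^n .
$$
The numbers $d_{m-1},\dots,d_{m+3}$ are $(M,M,0,0,1)$ for $\zeta$ and
$(M+1,M-c_m,0,c_m,0)$ for $\zeta+\delta$. All other $d_k$ vanish. By Lemma
\ref{exist}, $z=(b_\infty;\zeta)$ and $\tilde z=(b_\infty;\zeta+\delta)$ are
vertices. By (F1) we can choose $\lambda$ so that both lie in $B(\lambda)$. From
now on we work in this crystal.

\subsection{The wall}

Let $p_k,q_k$ $(0\le k\le m-1)$ be the solutions of the second recurrence with
$p_0=0$, $p_1=1$ and $q_{m-1}=0$, $q_{m-2}=1$. For a vertex $(b;x)$ put
$y=x-\zeta$. For $1\le k\le m-1$, define the point $P_k=(W_k,V_k)$ by
$$
W_k=p_ky_k-p_{k-1}y_{k+1},\qquad V_k=q_ky_k-q_{k-1}y_{k+1}.
$$
The forms $W_k$ are those which define the rank two string cones
\cite{lit98,nz}. We have $W_1=y_1$ and $V_{m-1}=-y_m$. Since $d_k(\zeta)=0$ for
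$k\le m-2$, the recurrence gives
\begin{equation}\label{step}
P_k-P_{k+1}=d_k(x)\,(p_k,q_k),\qquad p_k,q_k>0\qquad(1\le k\le m-2).
\end{equation}

{\bf Definition}. A {\em wall edge} is an edge at position $m$ whose head
satisfies $y_m=0$ and $W_k\ge0$ for $1\le k\le m-1$.

\medskip
Downward induction on $k$ shows that
\begin{equation}\label{pos}
y_1,\dots,y_m\ge0\quad\text{at the head of a wall edge.}
\end{equation}

Order $\Z^2$ componentwise. For a lower set $D\subset\Z^2$ and $1\le r\le m-1$,
say that a vertex {\em meets $D$ up to $r$} if $P_k\in D$ for some $k\le r$.

\begin{lemma}\label{meet}
Suppose that exactly one end of an edge meets $D$ up to $r$. Then either the edge
has position $2$ and $P_1\in D$ at exactly one end, or it has position $r$ and
$P_r\in D$ at exactly one end.
\end{lemma}

{\em Proof}. The edge has a position $t\le m$, and it moves only $P_{t-1}$ and
$P_t$. By (F3), at its initial vertex $d_{t-2}<0$ if $t\ge3$, and $d_t\ge0$ if
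$t\le m-2$. The edge increases both numbers by one. By \eqref{step}, at both ends
$$
P_{t-2}\le P_{t-1}\quad(t\ge3),\qquad P_{t+1}\le P_t\quad(t\le m-2).
$$
At the end which meets $D$, take $k\le r$ with $P_k\in D$. No unmoved point of
index at most $r$ lies in $D$, so $k\in\{t-1,t\}$. If $k=t-1$, the first
inequality forces $t=2$. If $k=t$, the second forces $t=r$. \qed

\begin{lemma}\label{even}
A closed walk of length less than $m-1$ traverses wall edges an even number of
times.
\end{lemma}

{\em Proof}. We may assume that the walk contains a wall edge. It avoids some
position $r$ with $1\le r\le m-1$. Apply Lemma \ref{meet} to this $r$ and the set
$\{W<0\}$. Edges at position 2 do not change $W_1=y_1$, so the property of
meeting this set up to $r$ is constant along the walk. It fails at the head of a
wall edge. In particular, $W_1\ge0$ on the whole walk.

Now let $D=\{W<0,\ V\le0\}$, and call a vertex {\em clear} if it does not meet
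$D$ up to $m-1$. We have $P_1\notin D$ on the walk, and $P_{m-1}\notin D$
whenever $y_m<0$. By Lemma \ref{meet}, an edge of the walk can change clearness
only if it has position $m-1$ and $y_m\ge0$ at both ends. Let $\Omega$ be the set
of clear vertices with $y_m<0$. Then the edges of the walk with exactly one end
in $\Omega$ are those at position $m$ whose head is clear and has $y_m=0$. The
walk traverses such edges an even number of times.

It remains to show that a vertex with $y_m=0$ is clear if and only if all
$W_k\ge0$. One direction is obvious. For the other, take the largest $k$ with
$W_k<0$; we show that $V_k\le0$. If $k=m-1$, then $V_k=0$. Otherwise put
$$
T_l=W_k-W_{l+1}=\sum_{j=k}^{l}p_jd_j<0\qquad(k\le l\le m-2).
$$
By the recurrence, $q_lp_{l+1}-q_{l+1}p_l$ does not depend on $l$, so it equals
$p_{m-1}>0$. Hence the ratios $\tau_l=q_l/p_l$ decrease to $\tau_{m-1}=0$.
Summation by parts gives
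$$
V_k=V_k-V_{m-1}=\sum_{j=k}^{m-2}\tau_jp_jd_j
=\sum_{l=k}^{m-2}(\tau_l-\tau_{l+1})T_l<0 .
$$
So $P_k\in D$, as required. \qed

\subsection{The reglued graph}

Call two vertices $(b;x)$ and $(b;x+\delta)$ of $B(\lambda)$ {\em twins} if the
last three coordinates of $x$ are those of $\zeta$. A vertex has at most one
twin. Since $i_{m+1}=i_{m+3}$, twins have the same weight, and the same values
at the positions $1,\dots,m$ and $\infty$. Let $\W$ be the set of wall edges
whose heads have twins.

\begin{lemma}\label{twin}
Let $v$ be the head of an edge of $\W$. Any walk of length at most $3R+1$ from
$v$ avoids the positions $m+1,m+2,m+3$. The same sequence of operators is defined
at the twin of $v$ and acts at the same positions. Corresponding vertices of the
two walks are twins with equal $\eps_i$ and $\ph_i$.
\end{lemma}

{\em Proof}. By \eqref{pos} and $y_m=0$, both $v$ and its twin satisfy
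$d_{m-1}\ge M$, $d_m\ge M-c$ and $d_{m+1}=0$. A step outside the three named
positions keeps $d_{m+1}$, and changes $d_{m-1}$ and $d_m$ by at most $c$. So
after at most $3R+1$ such steps we still have
$$
\sigma_{m-1}>\sigma_{m+1}=\sigma_{m+3},\qquad \sigma_m>\sigma_{m+2}.
$$
The three positions therefore do not attain the largest value in their colors.
At all other positions twins have equal values. By (F3) and (F1), they have
equal $\eps_i$ and $\ph_i$, and each operator is defined on both or on neither,
acting at the same position. Induction on the length completes the proof. \qed

{\em Proof of Theorem \ref{t2}}(c). Apply Lemma \ref{glue} to $B(\lambda)$ and
$\W$, with $\theta$ sending a vertex to its twin. Every vertex of $U$ is within
distance $R+1$ of the head of an edge of $\W$, so Lemma \ref{twin} gives (ii).
It also gives (iii), because twins differ in $x_{m+1}$. Suppose a closed walk of
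length at most $2R$ contains an edge of $\W$. Then all its vertices have twins,
so all its wall edges belong to $\W$. Since $2R<m-1$, Lemma \ref{even} gives (i).

The resulting graph $G'$ is thus $R$-regular. It has the same single source $s$
as $B(\lambda)$. Twins have equal weights, so every edge of $G'$ still lowers the
weight by a simple root. Hence all vertices are descendants of $s$.

By (F3), exactly two edges enter $z$ in $B(\lambda)$: a 1-edge at position $m-1$
and a 2-edge at position $m$. The latter belongs to $\W$. Every other ancestor
of $z$ has $y_{m-1}<0$ or $y_m<0$, so by \eqref{pos} it is not the head of a wall
edge. Take two paths from $s$ to $z$ in $B(\lambda)$, with last edges of colors 1
and 2. In $G'$, the word of the first still leads to $z$, while the word of the
second leads to $\tilde z\ne z$. If $G'$ were a regular crystal, the string
lengths at $s$ would force it to be isomorphic to $B(\lambda)$, where these
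words agree on the source. So $G'$ is not a regular crystal. \qed

{\bf Remark}. Two paths in $B(\lambda)$ from a common vertex to $z$, ending in
different colors, form a closed walk with exactly one wall edge. By Lemma
\ref{even}, their common length is at least $(m-1)/2$, and $m$ can be
arbitrarily large. So no finite list of confluence relations exists for any pair
of infinite type, as Tsuchioka expected for $A_1^{(1)}$ and $A_2^{(2)}$. Theorem
\ref{t1} supplies a uniform infinite list in these cases.

\end{document}
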